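\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Higher rank lattice actions on dendrites]{A short proof of the structure theorem for higher rank lattice actions on dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi and Xu proved that an action of a higher rank lattice on a nondegenerate dendrite with no infinite order points retracts, with contractible fibers, onto a nondegenerate invariant subdendrite on which the action is an inverse limit of finite actions. We give a short proof of their theorem. It also shows that the closure of the union of the finite orbits is such a subdendrite, and that the finite actions can be taken on finite trees.
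\end{abstract}

\maketitle

\section{Introduction}

The Zimmer program predicts that higher rank lattices have very few actions on manifolds of small dimension. In dimension one this is now known. For lattices in simple Lie groups of higher rank, every action on the circle has a finite orbit, by Ghys \cite{Gh} and Burger-Monod \cite{BM}. Every orientation-preserving action on the line is trivial, by Witte-Morris \cite{Wi} when the $\mathbb Q$-rank is at least two, and by Deroin-Hurtado \cite{DH} in general.
\medskip

On a dendrite there is again a finite orbit, as Duchesne-Monod \cite{DM} showed, but the action need not factor through a finite group. Shi-Xu described what happens instead, first for finite index subgroups of $SL_n(\mathbb Z)$ with $n\geq 3$ in \cite{SX1}, and then for all higher rank lattices in \cite{SX2}; see also \cite{SX3}. The purpose of this note is to give a short proof of their result, which reads as follows.

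\begin{thm}[Shi-Xu]\label{main}
Suppose that a higher rank lattice $\Gamma$ acts on a nondegenerate dendrite $X$ in which every point has finite order. Then $X$ contains a nondegenerate $\Gamma$-invariant subdendrite $Y$ with the following properties.

(1) The action $(Y,\Gamma)$ is topologically conjugate to the inverse limit of finite actions $(Y_i,\Gamma)$, $i\geq 1$, on dendrites, with monotone bonding maps $\phi_i:Y_{i+1}\to Y_i$.

(2) The first point map $r:X\to Y$ is a factor map. For every $x\in X\setminus Y$, the point $r(x)$ is an end point of $Y$ and has infinite orbit. Every fiber $r^{-1}(y)$ is contractible, in the sense that ${\rm diam}(g_ir^{-1}(y))\to 0$ for some sequence $(g_i)$ in $\Gamma$.
\end{thm}

As in \cite{SX2}, we take the theorems of Deroin-Hurtado and Duchesne-Monod as given. The proof in \cite{SX2} continues in two stages.\footnote{Our comparisons are with \cite{SX1, SX2}. Of the journal article \cite{SX3} we have seen only the abstract.} First, a theory of semilinear preorders produces a left-orderable quotient of a lattice fixing an end point. Together with the normal subgroup theorem and a case analysis, this yields a fixed arc. Second, $Y$ is built by the induction of \cite{SX1}, which handles the points of order at most $m+1$ at step $m$ and needs the finiteness of the number of subgroups of bounded index.

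We replace both stages. For the first, we order only the translates of one sequence converging to the fixed point. Each translate eventually lies on one given arc, so the branching of $X$ plays no role and no quotient group has to be constructed. For the second, we define $Y$ outright as the closure of the set of points with finite orbit. Items (1) and (2) can then be checked directly and independently of each other, and the $Y_i$ turn out to be finite trees.
\medskip

Several of the ideas have earlier sources. Group elements are compared along an arc near a fixed end point in \cite[Proposition 4.1]{SX1}, for almost free actions. The comparison along a subsequence is adapted from Navas' proof that germs of homeomorphisms of the line form a left-orderable group; see \cite[Proposition 2.2]{Mann}, \cite[Remark 1.1.13]{DNR}, and the ultrafilter version in \cite{Mul}. Zhao \cite{Zh} used germs in a similar way for leaf spaces with one-sided branching. Increasing sequences of invariant trees appear in the study of minimal sets on dendrites \cite{AN, SY}, and the passage to an inverse limit by first point maps is classical \cite[Chapter X]{Nad}. We give in full the arguments of this kind that we need.

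\section{General facts about lattices and dendrites}

All actions on topological spaces are by homeomorphisms. An action is {\it finite} if it factors through a finite group. A {\it factor map} is an equivariant continuous surjection, and the bonding maps of an inverse system of actions are required to be factor maps. A map is {\it monotone} if its fibers are connected.

A {\it higher rank lattice} is an irreducible lattice in a connected real semisimple Lie group $G$ with finite center, no compact factors and real rank at least two. This includes the lattices in simple groups considered in \cite{SX1}. Such a lattice is finitely generated (see \cite[Chapter IX]{Mar}), and its finite index subgroups are again higher rank lattices.

\begin{thm}[{\cite[Theorem 1.3]{DH}}]\label{line}
Every orientation-preserving action of a higher rank lattice on $\mathbb R$ is trivial.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.4]{DM}}]\label{finite orbit}
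Every action of a higher rank lattice on a dendrite has a finite orbit.\footnote{The statements in \cite{DM} cover $G$ with trivial center, and the general case follows. A homeomorphism of finite order of a dendrite has a fixed point \cite[Lemma 2.5]{DM} and is the identity on the arc between any two fixed points, so its fixed set is a subdendrite. Restricting successively to the fixed sets of the elements of $Z=\Gamma\cap Z(G)$, we obtain an action on a subdendrite of the lattice $\Gamma/Z$ of $G/Z(G)$.}
\end{thm}

We also use Theorem \ref{line} in the following standard form.

\begin{lem}\label{ordered}
Every order-preserving action of a higher rank lattice on a nonempty countable totally ordered set $\Omega$ is trivial.
\end{lem}
\begin{proof}
With the lexicographic order, $\Omega\times\mathbb Q$ is countable, densely ordered, and has no least or greatest element. By Cantor's theorem it is order isomorphic to $\mathbb Q$. Hence the action $g(\omega,q)=(g\omega,q)$ extends to an orientation-preserving action on the Dedekind completion $\mathbb R$, and Theorem \ref{line} applies.
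\end{proof}

A {\it dendrite} is a locally connected metric continuum $(X,d)$ containing no simple closed curve. The {\it order} of $x\in X$ is the number of components of $X\setminus\{x\}$, and an {\it end point} is a point of order one. We recall two textbook facts \cite[Chapter X]{Nad}.
\medskip

\begin{itemize}
\item[(D1)] Any two points $a,b\in X$ are joined by a unique arc $[a,b]$, where $[a,a]=\{a\}$. Every connected set containing $a$ and $b$ contains $[a,b]$. Every subcontinuum of $X$ is a dendrite.
\item[(D2)] If $Y$ is a subdendrite and $x\in X$, there is a unique $r(x)\in Y$ with $[x,r(x)]\cap Y=\{r(x)\}$. This point lies on $[x,y]$ for all $y\in Y$. The {\it first point map} $r:X\to Y$ is a continuous retraction.
\end{itemize}
\medskip

The uniqueness in (D2) shows that $r$ commutes with every homeomorphism of $X$ preserving $Y$. It also shows that $r$ is constant on each arc $[x,r(x)]$, so $r$ is monotone. Finally, $r$ is locally constant on $X\setminus Y$. Indeed, if $U\subset X\setminus Y$ is a connected neighborhood of $x$ and $x'\in U$, then $[x',r(x)]\subset U\cup[x,r(x)]$ by (D1), so $r(x')=r(x)$.

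\section{Existence of fixed points in invariant branches}

The next proposition is the main step.

\begin{prop}\label{branch}
Suppose that a higher rank lattice $\Gamma$ acts on a dendrite $X$, fixes a point $z$, and preserves a component $C$ of $X\setminus\{z\}$. Then $\Gamma$ fixes a point of $C$.
\end{prop}

\begin{proof}
Pick $x\in C$, and order $I=[z,x]\setminus\{z\}\subset C$ from $z$ towards $x$. For each $g\in\Gamma$, the arcs $[z,x]$ and $[z,g^{-1}x]$ have a common point $u_g\neq z$; otherwise their union would be the arc $[x,g^{-1}x]$, which lies in $C$ and so misses $z$. Since $g$ fixes $z$ and carries $[z,g^{-1}x]$ onto $[z,x]$,
\begin{equation}\label{germ}
g \text{ maps the initial segment } (z,u_g] \text{ of } I \text{ increasingly into } I.
\end{equation}

Take a sequence $(x_n)$ in $I$ converging to $z$. For each $g\in\Gamma$, the sequence $(gx_n)$ converges to $z$ and, by \eqref{germ}, eventually lies in $I$. As $\Gamma$ is countable, we may pass to a diagonal subsequence and assume that, for each pair $g,h\in\Gamma$, one of the relations
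\[
gx_n<hx_n,\qquad gx_n=hx_n,\qquad gx_n>hx_n
\]
holds for all large $n$.

Let $\Omega$ be the set of the sequences $(gx_n)$, $g\in\Gamma$, two of them being identified if they eventually agree. Eventual comparison is a total order on this countable set. The group $\Gamma$ acts on $\Omega$ term by term. Each $f\in\Gamma$ preserves the order by \eqref{germ}, because each of the sequences eventually lies in $(z,u_f]$. By Lemma \ref{ordered} this action is trivial. Thus for each $g\in\Gamma$ we have $gx_n=x_n$ for all large $n$. Applying this to a finite generating set, we find an $x_n$ fixed by $\Gamma$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
P=\{x\in X:\ \Gamma x \text{ is finite}\},\qquad Y=\overline P .
\]
We begin with two observations.
\medskip

\begin{itemize}
\item[(a)] {\it A finite index subgroup of $\Gamma$ that fixes two points $a\neq b$ fixes $[a,b]$ pointwise.} This is Theorem \ref{line} applied to the interior of $[a,b]$.
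\item[(b)] {\it If $z\in P$, then every component $C$ of $X\setminus\{z\}$ meets $P$.} Indeed, $z$ has finite orbit and finite order, so a finite index subgroup of $\Gamma$ fixes $z$ and preserves $C$. By Proposition \ref{branch}, this subgroup fixes a point of $C$.
\end{itemize}
\medskip

The invariant set $P$ is nonempty by Theorem \ref{finite orbit}, is connected by (a), and has more than one point by (b). So $Y$ is a nondegenerate invariant subdendrite.

\medskip
{\bf Item (1).} Since $P$ is separable, there are nonempty finite invariant sets $F_1\subset F_2\subset\cdots\subset P$ whose union is dense in $Y$. The sets
\[
Y_i=\bigcup_{a,b\in F_i}[a,b]
\]
form an increasing sequence of invariant finite trees in $Y$. By (a), the kernel of the action on $F_i$ fixes $Y_i$ pointwise, so the action $(Y_i,\Gamma)$ is finite.

Let $r_i:Y\to Y_i$ and $\phi_i=r_i|Y_{i+1}:Y_{i+1}\to Y_i$ be the first point maps. They are monotone factor maps. For $y\in Y$, the point $r_{i+1}(y)$ lies on $[y,r_i(y)]$ by (D2), so $\phi_i\circ r_{i+1}=r_i$. Hence
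\[
\Phi:Y\longrightarrow\varprojlim (Y_i,\phi_i),\qquad \Phi(y)=(r_1(y),r_2(y),\dots),
\]
is a well-defined continuous equivariant map.

If $(y_i)$ is a point of the inverse limit, then $\Phi(y_n)$ agrees with it in the first $n$ coordinates. So the compact set $\Phi(Y)$ is dense, and $\Phi$ is onto. If $U$ is a connected neighborhood of $y$ in $Y$, then $U$ meets $Y_i$ for all large $i$, and then contains $r_i(y)$ by (D1) and (D2). So $r_i(y)\to y$, and $\Phi$ is injective. As $Y$ is compact, $\Phi$ is a topological conjugacy.

\medskip
{\bf Item (2).} The first point map $r:X\to Y$ is a factor map because $Y$ is invariant. Let $x\in X\setminus Y$ and $z=r(x)$. Every arc from $x$ to $Y$ contains $z$, so the component of $X\setminus\{z\}$ containing $x$ misses $Y$. By (b), $z\notin P$; that is, $z$ has infinite orbit. Moreover
\[
P\subset Y\setminus\{z\}\subset\overline P
\]
and $P$ is connected, so $Y\setminus\{z\}$ is connected. Thus $z$ is an end point of $Y$.

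It remains to contract the fiber over a point $y\in Y$. We may assume that $r^{-1}(y)\neq\{y\}$, so that $y$ has infinite orbit by the previous paragraph. For $i\geq1$, the set
\[
K_i=\{x\in X:\ d(x,r(x))\geq 1/i\}
\]
is compact and lies in $X\setminus Y$, where $r$ is locally constant. Hence $r(K_i)$ is finite, and we can choose $g_i\in\Gamma$ with $g_iy\notin r(K_i)$. Every point of $g_ir^{-1}(y)=r^{-1}(g_iy)$ is then within $1/i$ of $g_iy$. Therefore ${\rm diam}(g_ir^{-1}(y))\leq 2/i\to0$.
\end{proof}

\end{document}
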